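\documentclass[11pt,reqno]{amsproc}

\usepackage{amsmath,amssymb}

\def\vk{\varkappa}
\def\l{\lambda}
\def\a{\alpha}
\def\e{\varepsilon}
\def\f{\varphi}
\def\inv{^{-1}}
\def\str#1{\langle #1\rangle}
\def\LII{\mathbf L_2}
\def\TH{\operatorname{Th}}
\def\Cn{\operatorname{Cn}}
\def\Fix{\operatorname{Fix}}
\def\Sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\Sp{\operatorname{Sp}}
\def\U{\operatorname{U}}
\def\PU{\operatorname{PU}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\fU{{\mathfrak U}}
\def\osum{\mathop{\boldsymbol\perp}\nolimits}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Th}{\bf Theorem}[section]
\newtheorem{Cor}[Th]{\bf Corollary}
\newtheorem{Lem}[Th]{\bf Lemma}
\newtheorem{Prop}[Th]{\bf Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Groups of forms: elementary equivalence]{Elementary equivalence of
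infinite-dimensional\\ symplectic, orthogonal and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Felgner's problem on elementary equivalence for the
infinite-dimensional symplectic, orthogonal and unitary groups over fields,
in all characteristics and for every Witt index, when the space is an
orthogonal sum of finite-dimensional subspaces. This is always so in countable
dimension. Let $\vk$ be the dimension, $D$ the field, and
$\theta=\min(\vk,|D|^{\aleph_0})$. The first order theory of the group is
mutually syntactically interpretable with the theory of $D$, the ordered set of
cardinals $\le\vk$ and the multiplicities of the form, in second order logic
with quantification over relations of power $\le\theta$. The result extends to
a wide class of division rings. Thus these groups behave like general linear
groups up to dimension $|D|^{\aleph_0}$, and like symmetric groups beyond it.
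We also prove that the isometry group of an arbitrary non-degenerate
infinite-dimensional form over a division ring interprets the form, and that
two infinite-dimensional Hilbert spaces have elementarily equivalent unitary
groups if and only if the symmetric groups of their orthonormal bases are
elementarily equivalent.
\end{abstract}

\maketitle

\tableofcontents

What does the first order theory of a classical group remember about the
underlying space? In finite dimension the question goes back to Maltsev
\cite{Malt}; for finite-dimensional unitary groups see Bunina \cite{Bu}.
Felgner raised it for the infinite-dimensional general linear groups and the
other classical groups over fields (see the introduction to \cite{To}).

The linear half of his problem was settled by Tolstykh. Write $\LII(\l)$ for
second order logic whose relation variables range over relations of power
$<\l$. By \cite[Theorem 11.4]{To}, for fields, and for division rings with
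sufficiently many conjugacy classes, the groups $\GL(\vk_1,D_1)$ and
$\GL(\vk_2,D_2)$ of infinite dimension are elementarily equivalent if and only
if
\begin{equation}\tag{$*$}\label{GL}
\TH(\str{\vk_1,D_1},\LII(\vk_1^+))=\TH(\str{\vk_2,D_2},\LII(\vk_2^+)).
\end{equation}
In particular, a general linear group knows the full second order theory of
its dimension. Bunina and Mikhalev \cite{BM} proved results of the same kind
for free modules over various rings containing $1/2$.

This paper treats the other half of the problem, the groups defined by forms,
on which we know of no earlier result. Neither the method nor the answer of
\cite{To} carries over. That method starts from involutions, and a unitary
group may have none. It goes on to code arbitrary functions on a basis by
linear maps, whereas an isometry of a diagonal form links each basis vector to
only finitely many others.

In the first part of the paper (Sections \ref{small}--\ref{space}) $V$ is any
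infinite-dimensional space with a non-degenerate alternating, quadratic or
trace-valued hermitian form over any division ring. We interpret the division
ring, the space, the form up to a scalar factor, and the isometry group $\U(V)$
with its action, in the projective group $\PU(V)$ (Theorem \ref{Space}). One
set of formulae serves all types, characteristics and Witt indices.

In the second part (Sections \ref{ring}--\ref{mutual}) $V$ is an orthogonal
sum of finite-dimensional subspaces, and we determine the theory of $\U(V)$
exactly (Theorem \ref{Main}). Let $\Cn(\vk)$ be the ordered set of all
cardinals $\le\vk=\dim V$, and put
$$
\theta=\min(\vk,|D|^{\aleph_0}).
$$
For symplectic groups over arbitrary fields the result says that
$\Sp(\vk_1,D_1)\equiv\Sp(\vk_2,D_2)$ if and only if
\begin{equation}\tag{$**$}\label{Sp}
\TH(\str{\theta_1,\Cn(\vk_1),D_1},\LII(\theta_1^+))=
\TH(\str{\theta_2,\Cn(\vk_2),D_2},\LII(\theta_2^+)).
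\end{equation}
For a general form one adds to this structure the function counting how often
each plane occurs in $V$. When $\vk_1\le|D_1|^{\aleph_0}$, the conditions
\eqref{GL} and \eqref{Sp} are equivalent. Above this threshold the group sees
its dimension $\aleph_\a$ only through the ordinal $\a$, and full second order
logic on the dimension is lost (Corollary \ref{Threshold}).

The third part (Sections \ref{hilbert}--\ref{examples}) includes the groups of
Hilbert spaces, regarded as abstract groups. For infinite $\vk$ and $\l$ we
obtain
\begin{align*}
\U(\ell^2(\vk))\equiv\U(\ell^2(\l))
&\iff \Sp(\vk,\mathbb C)\equiv\Sp(\l,\mathbb C)\\
&\iff \Sym(\vk)\equiv\Sym(\l).
\end{align*}

Two restrictions should be noted. In uncountable dimension Theorem \ref{Main}
assumes that
\begin{equation}\tag{$\dagger$}\label{dag}
\text{some countable subset of $D$ has centralizer $Z(D)$.}
\end{equation}
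This holds for all fields, all division rings of finite dimension over their
centres, and all countable division rings. Also, for spaces which are neither
orthogonal sums of finite-dimensional subspaces nor Hilbert spaces, we have
only the less explicit criterion of Corollary \ref{AnyForm}.

Several ideas are borrowed. The description of a tuple by countable pieces
with multiplicities, and the labelling of pieces by sequences, come from
Shelah's analysis of symmetric groups \cite{Sh}. The countable decompositions
follow Kaplansky \cite{Ka}. Residual spaces are O'Meara's tool (see
\cite{HO}), and the coding of operators by their graphs is used in \cite{To}.

\setcounter{section}{-1}

\section{Basic concepts and notation}

We follow the uniform treatment of forms in \cite{HO}. Let $D$ be a division
ring with an involution $\l\mapsto\bar\l$, which may be the identity if $D$ is
a field. Let $\e=\pm1$, and let $\Lambda$ be an additive subgroup of $D$ with
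$$
\{\l-\e\bar\l:\l\in D\}\subseteq\Lambda\subseteq\{\l:\l=-\e\bar\l\},
\qquad \mu\Lambda\bar\mu\subseteq\Lambda\quad(\mu\in D).
$$
A sesquilinear form $b$ on a left vector space $V$, with
$b(\l x,\mu y)=\l b(x,y)\bar\mu$, determines
$$
f(x,y)=b(x,y)+\e\,\overline{b(y,x)},\qquad q(x)=b(x,x)+\Lambda .
$$
We regard $q(x)$ as a coset of $\Lambda$; thus $q(x+y)=q(x)+q(y)+f(x,y)$. We
call $V$ a {\it classical space} if $f$ is non-degenerate. An {\it isometry}
is a linear bijection preserving $f$ and $q$, and $\U(V)$ is the group of
isometries of $V$. Let $Z$ be the group of central scalars $\zeta$ with
$\zeta\bar\zeta=1$, and let $\PU(V)=\U(V)/Z$.

Symplectic groups arise when $\Lambda=D$, and the groups of trace-valued
hermitian forms when $\Lambda$ is maximal. If $\Lambda=0$, then $D$ is a
field, the involution is trivial, $\e=1$, and $q$ is an ordinary quadratic
form.

If $c\in D^*$ and $\bar c=\pm c$, then $fc$, $qc$, $\Lambda c$ and the
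involution $\l\mapsto c\inv\bar\l c$ define a classical space with the same
group. We call it a {\it rescaling} of $V$. The forms $fc$ obtained in this
way are exactly the non-zero multiples of $f$ which are hermitian or
skew-hermitian.

{\it Unless stated otherwise, $V$ is a classical space of infinite dimension
$\vk$.} Lines and planes are subspaces of dimension one and two, and countable
means finite or countably infinite. A {\it summand} is a subspace $W$ with
$V=W\oplus W^\perp$. We use the following elementary facts (see \cite{Gr}).
If $W$ is finite-dimensional, then $W^{\perp\perp}=W$, every linear functional
on $W$ has the form $f(\cdot,y)$, and $W$ lies in a finite-dimensional summand.

A classical space is {\it decomposable} if it is an orthogonal direct sum of
finite-dimensional subspaces. By the last fact, every space of countable
dimension is decomposable. If $f$ is alternating on a non-zero summand, then
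$\l+\e\bar\l=0$ for all $\l$, and $f$ is alternating on $V$. Hence a
decomposable space is an orthogonal sum of planes in the alternating case, and
of lines otherwise. In infinite dimension it is therefore always an orthogonal
sum of planes.

For $B\in M_2(D)$ we also write $B$ for the plane on which $b$ has matrix $B$.
The orthogonal sum of $\mu$ copies of a space $P$ is $P^{(\mu)}$. A {\it
presentation} of $V$ is a function $m:M_2(D)\to\Cn(\vk)$ such that
$V\cong\osum_B B^{(m(B))}$.

The {\it residual space} of $g\in\U(V)$ is $R(g)=(g-1)V$, and its dimension is
the {\it rank} of $g$. We write $[g,h]=ghg\inv h\inv$. The following will be
used without reference:
\begin{itemize}
\item $\Fix(g)=R(g)^\perp$, and a $g$-invariant line lies in $\Fix(g)$ or in
$R(g)$;
\item if $R(g)\perp R(h)$, then $g$ and $h$ commute; if they commute, then $h$
preserves $R(g)$;
\item an element of $Z$ of finite rank is trivial. So an element of $\PU(V)$
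has at most one lift of finite rank, and an isometry of finite rank which
commutes with $h$ modulo $Z$ commutes with $h$.
\end{itemize}

For $u\ne0$ and $\a\in D^*$ put $\tau_{u,\a}(x)=x-f(x,u)\a\inv u$. If
$\beta\in q(u)$ and $\l=-f(x,u)\a\inv$, then
$$
q(x+\l u)=q(x)+\l(\beta-\a)\bar\l .
$$
So $\tau_{u,\a}$ preserves $q$ if and only if $\a\in q(u)$. In that case
$f(u,u)=\a+\e\bar\a$, and a direct calculation shows that $\tau_{u,\a}$ is an
isometry. We call it a {\it reflection}; this term includes transvections.
Since $\Fix(g)=R(g)^\perp$, every isometry of rank one is a reflection. A
vector $u\ne0$ is an {\it axis} if $q(u)\ne\{0\}$, and then $\tau_u$ denotes
any of the reflections $\tau_{u,\a}$. If $\Lambda\ne0$, all non-zero vectors
are axes.

\begin{Lem}\label{Product}
If $u_1,\ldots,u_r$ are linearly independent axes, then they span
$R(\tau_{u_1}\cdots\tau_{u_r})$.
\end{Lem}

\begin{proof}
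Let $g$ be the product. Then $gx-x=\sum\l_iu_i$, where $\l_i$ vanishes exactly
when $\tau_{u_{i+1}}\cdots\tau_{u_r}x\perp u_i$. By descending induction,
$gx=x$ if and only if $x$ is orthogonal to all the $u_i$. Take orthogonal
complements.
\end{proof}

Finally, given two families of theories, we write $T_0\le T_1$ and say that
$T_0$ is {\it syntactically interpretable} in $T_1$ if a single mapping
$\chi\mapsto\chi^*$ of sentences satisfies $\chi\in T_0\iff\chi^*\in T_1$
throughout the families. An interpretation of structures with parameters from
a $\varnothing$-definable set gives such a mapping, by quantifying over the
parameters. All our interpretations are uniform in $V$.

\section{Elements of small rank}\label{small}

In this section and the next, $G$ is any subgroup of $\U(V)$ containing $Z$
and all reflections, and $PG=G/Z$.

\begin{Lem}\label{Axes}
Let $W$ and $E$ be finite-dimensional subspaces.

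{\rm(a)} For any $v_1,v_2\notin W$ there is an axis $u\notin E$ which is
orthogonal to $W$ but not to $v_1$ or to $v_2$.

{\rm(b)} For any $w\ne0$ there are axes $u\notin E+Dw$ and $u+\l w$, with
$\l\ne0$.

{\rm(c)} If $g\in\U(V)$ preserves $Du$ for every axis $u\in W^\perp$, then
$R(\zeta g)\subseteq W$ for some $\zeta\in Z$.
\end{Lem}

\begin{proof}
(a) Since $W^\perp$ is not a union of two proper subspaces, some
$u_0\in W^\perp$ is orthogonal to neither $v_i$. Take a finite-dimensional
summand $E'$ containing $E,W,u_0,v_1,v_2$, and put $u=u_0+z$ with
$0\ne z\in E'^\perp$. If $\Lambda\ne0$, any $z$ will do. If $\Lambda=0$, we need
$q(z)\ne-q(u_0)$. But $q$ is not constant on $E'^\perp\setminus\{0\}$, since
that space has both orthogonal and non-orthogonal independent pairs.

(b) If $w$ is an axis, take an axis $u\notin E+Dw$ with $u\not\perp w$, and use
$u$ and $\tau_wu$. Otherwise take $u\perp w$, and use $u$ and $u+w$.

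(c) It suffices to show that $g$ is a central scalar on $W^\perp$; this scalar
then lies in $Z$. If $\Lambda\ne0$, every line of $W^\perp$ is invariant, and
the assertion is standard.

Let $\Lambda=0$. A non-axis $w\in W^\perp$ is the difference of the axes $w+u$
and $u$, where $u$ is an axis orthogonal to $W+Dw$. So the axes span $W^\perp$,
and we must show that independent axes $u_1,u_2\in W^\perp$ have the same
eigenvalue. We may assume $|D|>2$. Take a finite-dimensional summand $E'$
containing $W,u_1,u_2$. On $E'^\perp$ the form $q$ takes two non-zero values:
multiply an axis by a scalar if $|D|>3$, and use any non-degenerate plane if
$|D|=3$. Choose $z\in E'^\perp$ with $q(z)\ne0,-q(u_1+u_2)$. Then $u_1$, $u_2$,
$z$ and $u_1+u_2+z$ are all eigenvectors, so their eigenvalues coincide.
\end{proof}

In particular, $Z$ is the centre of $G$. Let $\cF$ be the set of non-trivial
elements $g\in PG$ with the following first order property:
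\begin{quote}
every $h\ne1$ has conjugates $b_1,b_2$ such that no non-trivial commutator
$[g,y]$ commutes with both $b_1$ and $b_2$.
\end{quote}

\begin{Prop}\label{Small}
The set $\cF$ contains the images of all reflections, and each of its elements
has a lift of rank at most $4$.
\end{Prop}

\begin{proof}
Let $g=\tau_v$ and $h\in G\setminus Z$. We claim that some conjugate of $h$
moves the line $Dv$. Suppose not. By Lemma \ref{Axes}(c) there is an axis $u$
with $hu\notin Du$. Then $a=[h,\tau_u]$ is a non-trivial isometry of finite
rank. Being a product of conjugates of $h^{\pm1}$, it preserves every line in
the $G$-orbit of $Dv$. Hence the orbit of $v$ lies in $\Fix(a)\cup R(a)$.

Choose an axis $u_1\notin R(a)+Dv$ with $u_1\not\perp v$. Then $w=\tau_{u_1}v$
is not in $R(a)$, so $w\in\Fix(a)$. Now choose an axis $u_2\notin R(a)+Dw$
orthogonal neither to $w$ nor to $R(a)$. The vector $\tau_{u_2}w=w+\l u_2$,
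where $\l\ne0$, lies neither in $R(a)$ nor in $\Fix(a)$. This contradiction
proves the claim.

Let $b_1$ be a conjugate of $h$ with $b_1v\notin Dv$. Choose an axis
$u\notin Dv+Db_1v$ with $u\perp v$ and $u\not\perp b_1v$, and put
$b_2=\tau_ub_1\tau_u\inv$. Then $v$, $b_1v$ and $b_2v=\tau_ub_1v$ are linearly
independent. A non-trivial commutator $x=[g,y]$ is a product of reflections
with axes $v$ and $yv$. So $\dim R(x)\le2$, and $v\in R(x)$ by Lemma
\ref{Product}. Thus $b_1$ and $b_2$ cannot both preserve $R(x)$, and $g$
represents an element of $\cF$.

Conversely, let $g$ represent an element of $\cF$, and take a reflection as
$h$. Put $W_0=R(b_1)+R(b_2)$ and $W=W_0+g\inv W_0$. If $u\in W^\perp$ is an
axis, then $R([g,\tau_u])\subseteq Du+Dgu$ is orthogonal to $W_0$. So
$[g,\tau_u]$ commutes with $b_1$ and $b_2$, and is therefore trivial. Hence
$gu\in Du$, and Lemma \ref{Axes}(c) applies with $\dim W\le4$.
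\end{proof}

We identify the elements of $\cF$ with their lifts of finite rank.

\begin{Prop}\label{Incl}
For each $s$, the relation $R(g)\subseteq R(h_1)+\cdots+R(h_s)$ on $\cF$ is
$\varnothing$-definable in $PG$.
\end{Prop}

\begin{proof}
Let $W=\sum R(h_i)$. We show that $R(g)\subseteq W$ is equivalent to the
following condition:
\begin{quote}
there are $b_1,\ldots,b_{80s}\in\cF$ such that $[xgx\inv,y]=1$ whenever $x$
commutes with all the $h_i$ and $y\in\cF$ commutes with all the $b_j$.
\end{quote}

Suppose $R(g)\subseteq W$. By Lemma \ref{Axes}(b), $W$ lies in the span of $8s$
axes. For each of these axes $v$, choose five axes $u_k\not\perp v$ which are
independent modulo $Dv$, and put $u_k'=\tau_vu_k$. Let the $b_j$ be reflections
with the axes $u_k,u'_k$. If $y\in\cF$ commutes with them, each of these axes
is fixed by $y$ or lies in $R(y)$. As $\dim R(y)\le4$, both $u_k$ and $u_k'$
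are fixed for some $k$, and so $yv=v$. Hence $R(y)\perp W$. Since
$R(xgx\inv)\subseteq xW=W$, the condition holds.

Suppose $v\in R(g)\setminus W$. Given any $b_j\in\cF$, put $E=\sum R(b_j)$.
Choose an axis $u\notin E+Dv$ with $u\perp W$ and $u\not\perp v$, and let
$x=\tau_u$. Then $x$ commutes with the $h_i$, and the residual space of
$g'=xgx\inv$ contains $v'=xv\notin E$. Choose an axis $u'\notin R(g')$ with
$u'\perp E$ and $u'\not\perp v'$. Then $\tau_{u'}$ commutes with the $b_j$. It
does not commute with $g'$, because $Du'$ lies neither in $\Fix(g')$ nor in
$R(g')$.
\end{proof}

\begin{Cor}\label{Refl}
The set of reflections is $\varnothing$-definable in $PG$.
\end{Cor}

\begin{proof}
If $g\in\cF$ has rank one, then for all $h,h'\in\cF$
$$
R(h')\subseteq R(h)+R(g),\ \ R(h')\not\subseteq R(h)\quad\Longrightarrow\quad
R(g)\subseteq R(h)+R(h').
$$
If $g$ has greater rank, apply Lemma \ref{Axes}(b) to $E=R(g)$ and a non-zero
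$w\in R(g)$. The implication fails for $h=\tau_u$ and $h'=\tau_{u+\l w}$.
\end{proof}

\section{The reconstruction of the form}\label{space}

Let $\fU(V,G)$ be the structure with sorts $D$, $V$ and $G$. Its basic
relations are the algebraic operations of the three sorts, the involution, the
actions of $D$ and $G$ on $V$, the form $f$, and the relation $\a\in q(x)$. We
write $\fU(V)$ for $\fU(V,\U(V))$.

\begin{Th}\label{Space}
The structures $\fU(V',G)$, where $V'$ runs over the rescalings of $V$, are
interpretable in $PG$. More exactly, there are fixed formulae which, as their
parameters run over a $\varnothing$-definable set, interpret precisely these
structures, together with the natural map $G\to PG$.
\end{Th}

\begin{proof}
{\it I. Lines.} Call a subspace {\it axial} if it is spanned by axes. By
Proposition \ref{Incl} and Corollary \ref{Refl}, we can speak of axial
subspaces of any bounded dimension, their sums, inclusions and dimensions. By
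comparing $\dim(X+Y)$ with $\dim X+\dim Y$, we can also say that two of them
{\it meet}, that is, have non-zero intersection.

By Lemma \ref{Axes}(b), every line $p$ is the intersection of two axial planes
$P_1$ and $P_2$. We code $p$ by this pair. An axial subspace $X$ contains $p$
if and only if some axial plane $P\not\subseteq X+P_1+P_2$ meets each of $X$,
$P_1$ and $P_2$. Indeed, such a plane meets $X+P_1+P_2$ in a single line, which
must lie in all three subspaces. Conversely, Lemma \ref{Axes}(b) provides $P$
when $p\subseteq X$. Equality of lines is now definable.

Next, $p\subseteq p_1+p_2$ if and only if every axial subspace of dimension
$\le4$ containing $p_1$ and $p_2$ contains $p$. For if
$p\not\subseteq p_1+p_2$, the same lemma gives axes $u_1,u_2$, independent
modulo $p+p_1+p_2$, such that $p_1+p_2+Du_1+Du_2$ is axial. The action of $PG$
on lines is given by conjugation.

{\it II. Vectors.} We have interpreted the projective space of $V$, and the
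classical introduction of coordinates is first order (see \cite[Chapter
III]{Ba}, and \cite[Section 9]{To}). Take as parameters three distinct lines in
a plane, and write them as $De_1$, $De_2$, $D(e_1+e_2)$. A scalar $\l$ is coded
by $D(e_1+\l e_2)$, a vector $x\notin De_1+De_2$ by the pair $Dx$, $D(x+e_1)$,
and any vector as a difference of two of these. The operations are given by
the usual incidence constructions. This yields $D$, $V$ and the map
$x\mapsto Dx$.

{\it III. The form $f$.} An axis $u\notin p$ is orthogonal to the line $p$ if
and only if $\tau_up=p$. Every vector of $p^\perp$ is a sum of at most four
such axes. Indeed, it is a sum of two vectors of $p^\perp\setminus p$; and if
one of these, say $w$, is not an axis, then $w=(w+u)-u$ for an axis
$u\notin p+Dw$ orthogonal to $p+Dw$. So orthogonality is definable.

Take vectors $e\not\perp e'$ as parameters, and let $f'=fc$ be the multiple of
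$f$ with $f'(e,e')=1$. For $y\notin De'$ we have $f'(z,y)=\l$ if and only if
there is a vector $x$ with
$$
x-e\perp e',\qquad x\perp y-e',\qquad z-\l x\perp y .
$$
The first two conditions can be satisfied, and they give $f'(x,y)=1$. The
values for $y\in De'$ are obtained by additivity. We allow just those
parameters for which $f'$ is hermitian or skew-hermitian. Thus $f'$ runs over
the forms of all rescalings. Each determines its involution, and from now on
we write $f$ for $f'$.

{\it IV. The group and the form $q$.} Let $g\in G$ represent $\hat g\in PG$,
let $v\ne0$, and let $w=\l gv\ne0$. The map $\l g$ is definable from $\hat g$,
$v$ and $w$. It is additive, and it sends $x\notin Dv$ to the unique
$x'\in\hat g(Dx)$ with $x'+w\in\hat g(D(x+v))$. Those maps $\l g$ which are
linear and preserve $f$ are exactly the elements of $G$.

For $u\ne0$ and $\a\ne0$, we have $\a\in q(u)$ if and only if
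$\tau_{u,\a}\in G$. Further, $0\in q(u)$ if and only if $q(w)$ and $q(u+w)$
have a common non-zero element for some $w\perp u$ with $w\ne0,-u$. Finally,
$q(0)=\Lambda$ consists of the differences of elements of $q(u)$, for any
$u\ne0$.
\end{proof}

\begin{Cor}\label{AnyForm}
For classical spaces $V_1,V_2$ of infinite dimension, the following are
equivalent:

{\rm(i)} $\U(V_1)\equiv\U(V_2)$;

{\rm(ii)} $\PU(V_1)\equiv\PU(V_2)$;

{\rm(iii)} a sentence holds in $\fU(V')$ for all rescalings $V'$ of $V_1$ if
and only if it holds for all rescalings of $V_2$.
\end{Cor}

\begin{proof}
As $Z$ is the centre, (i) implies (ii). Theorem \ref{Space} shows that (ii)
implies (iii), and (iii) includes (i).
\end{proof}

{\bf Remark.} It also follows that every isomorphism $PG_1\to PG_2$ is induced
by a semi-linear isometry of $V_1$ onto a rescaling of $V_2$. Isomorphism
theorems of this kind are classical in many cases \cite{Ri,HO}. What we shall
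need is the definability.

\section{The ring of adjointable operators}\label{ring}

A linear operator $A$ on $V$ is {\it adjointable} if there is an operator $A^*$
with $f(Ax,y)=f(x,A^*y)$ for all $x,y$. These operators form a ring
$\cL=\cL(V)$. It contains the isometries and the orthogonal projections onto
summands. If $V$ is an orthogonal sum of planes and we choose a basis in each
plane, then $\cL$ consists of the matrices with finitely many non-zero entries
in each row and each column.

\begin{Lem}\label{Pieces}
Let $V=\osum_{i\in I}V_i$ and $V'=\osum_{j\in J}V'_j$, where all the summands
are non-zero and of countable dimension.

{\rm(a)} For every isometry $\f:V\to V'$ there are partitions of $I$ and $J$
into countable sets $I_\xi$ and $J_\xi$ such that $\f$ maps
$\osum_{i\in I_\xi}V_i$ onto $\osum_{j\in J_\xi}V'_j$.

{\rm(b)} For finitely many operators in $\cL(V)$ there is a partition of $I$
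into countable sets $I_\xi$ such that the spaces $\osum_{i\in I_\xi}V_i$ are
invariant under these operators and their adjoints.

{\rm(c)} Every summand of $V$ is decomposable.
\end{Lem}

\begin{proof}
For (a), join $i$ to $j$ if $\f V_i\not\perp V'_j$. Vectors have finite
support, so $i$ has countably many neighbours. So has $j$, since the condition
also reads $V_i\not\perp\f\inv V'_j$. Take the connected components of this
graph. The proof of (b) is the same, with adjoints in place of $\f\inv$.
Applying (b) to an orthogonal projection, we write a summand as an orthogonal
sum of spaces of countable dimension. This gives (c).
\end{proof}

\begin{Prop}\label{Operators}
If $V$ is decomposable, then $\cL$, with its action on $V$, is interpretable
in $\fU(V)$ without parameters.
\end{Prop}

\begin{proof}
It suffices to find one formula which defines the graph of each $A\in\cL$ for
suitable parameters. For it is a first order property of the parameters that
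they define an adjointable linear operator.

Write $V$ as an orthogonal sum of planes, and divide the planes into three
sets of power $\vk$, so that $V=V_1\perp V_2\perp V_3$. Let $\pi_i$ be the
projections, and let $\{i,j,k\}=\{1,2,3\}$. Call $A:V_i\to V_j$ a {\it block
map} if the planes of $V_i\perp V_j$ can be partitioned into finite sets whose
sums are invariant under $A\pi_i$. We claim that the graph
$\Gamma=\{x+Ax:x\in V_i\}$ of a block map has the form $R(g)\cap R(g')$.

Adjoin two planes of $V_k$ to each finite set, using every plane once. This
gives $V=\osum W_\xi$ and $\Gamma=\bigoplus\Gamma_\xi$, where
$\Gamma_\xi\subseteq W_\xi$ is orthogonal to the two added planes. Choose axes
$u,u'$, one in each of these planes. For $x\in\Gamma_\xi$, either $x$ or $x+u$
is an axis, so $\Gamma_\xi+Du$ is spanned by axes. By Lemma \ref{Product} it
equals $R(g_\xi)$ for some $g_\xi\in\U(W_\xi)$. Similarly
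$\Gamma_\xi+Du'=R(g'_\xi)$. The direct sums $g$ and $g'$ of these isometries
prove the claim.

The spaces $V_i$ are graphs of zero maps, so the claim applies to them too.
Hence one formula defines all the operators $A\pi_i$ with $A$ a block map.

Every adjointable map $A:V_i\to V_j$ is a sum of two block maps. To see this,
join two planes if the corresponding entry of the $2\times2$ block matrix of
$A$ is non-zero. This graph is locally finite. Choose a root in each component,
and let $L_n$ be the finite set of its planes at distance $n$ from the root.
Every edge lies within a set $L_{2n}\cup L_{2n+1}$, or joins $L_{2n+1}$ to
$L_{2n+2}$. Divide the entries of $A$ accordingly.

Finally, any $A\in\cL$ is the sum of the nine operators $\pi_jA\pi_i$. A term
with $i=j$ is a product of two adjointable maps between distinct summands, by
means of a bijection between their bases. So every $A$ is obtained from block
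maps by one fixed ring expression.
\end{proof}

\section{Descriptions of tuples of isometries}\label{descr}

In Sections \ref{descr}--\ref{mutual} the space $V$ is decomposable, and
$\theta=\min(\vk,|D|^{\aleph_0})$. For a presentation $m$ of $V$, consider the
three-sorted structure
$$
\cC(V,m)=\str{\,\theta;\ \Cn(\vk),<;\ D,+,\cdot,\bar{\ },\e,\Lambda;\ m\,},
$$
whose first sort is a set with no relations. We define
\begin{quote}
$T(V)$ to be the set of $\LII(\theta^+)$-sentences true in $\cC(V',m)$ for
every rescaling $V'$ of $V$ and every presentation $m$ of $V'$.
\end{quote}

In this logic we can speak of countable sequences of scalars or of elements of
$\theta$. We can also speak of families of such sequences, or of cardinals,
indexed by subsets of $\theta$. The map sending $I\subseteq\theta$ to
$|I|\in\Cn(\vk)$ is definable: the subsets of $I$, ordered by injections, give
a well-ordering of power $\le\theta$, which we compare with the initial
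segments of $\Cn(\vk)$. Hence the sum of a family of cardinals is definable. It
is computed by arithmetic when it is finite, and otherwise it is the maximum of
the supremum and the number of non-zero terms.

An {\it $n$-piece} is a non-zero classical space with a basis indexed by a
subset of $\omega$, together with $n$ isometries. It is given by the matrices
of $b$ and of the isometries, and so by a countable sequence of scalars. An
{\it $n$-description} is a family $d=(P_i,\mu_i)_{i\in I}$, where
$I\subseteq\theta$, the $P_i$ are $n$-pieces, and $\mu_i\in\Cn(\vk)$. It
describes the space
$$
[d]=\osum_{i\in I}P_i^{(\mu_i)}
$$
with $n$ isometries. This space has dimension $\le\vk$. The set of
$n$-descriptions is definable in $\LII(\theta^+)$, without reference to $m$.

Every decomposable space of dimension $\le\vk$ with $n$ isometries is
isomorphic to some $[d]$. Indeed, Lemma \ref{Pieces}(b) splits it into
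$n$-pieces, and the number of distinct pieces is at most $\vk$ and at most
$|D|^{\aleph_0}$.

\begin{Lem}\label{Iso}
The relation $[d]\cong[d']$ between $n$-descriptions is definable in
$\LII(\theta^+)$, without reference to $m$.
\end{Lem}

\begin{proof}
Let $d=(P_i,\mu_i)_{i\in I}$ and $d'=(P'_i,\mu'_i)_{i\in I'}$. A {\it link} is
a triple $(s,s',\f)$, where $s$ and $s'$ are countable sequences in $I$ and
$I'$, and $\f$ is the matrix of an isomorphism
$\osum_kP_{s(k)}\to\osum_kP'_{s'(k)}$. We claim that $[d]\cong[d']$ if and only
if there are links $(s_j,s'_j,\f_j)$ and cardinals $\nu_j\le\vk$, indexed by a
subset of $\theta$, such that
$$
\mu_i=\sum_j\nu_j\cdot|s_j\inv(i)|\quad(i\in I),\qquad
\mu'_i=\sum_j\nu_j\cdot|s_j'^{\,-1}(i)|\quad(i\in I').
$$
Given such data, the direct sum of $\nu_j$ copies of each $\f_j$ is an
isomorphism. Conversely, Lemma \ref{Pieces}(a) splits an isomorphism into at
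most $\vk$ links. There are at most
$(\theta\cdot|D|)^{\aleph_0}=|D|^{\aleph_0}$ links altogether. So at most
$\theta$ distinct links occur, and we let the $\nu_j$ be their multiplicities.
\end{proof}

\begin{Prop}\label{Upper}
To each sentence $\chi$ of the language of groups one can assign a sentence
$\chi^*$ of $\LII(\theta^+)$ such that, for every decomposable $V$ and every
presentation $m$,
$$
\U(V)\models\chi\iff\cC(V,m)\models\chi^*.
$$
In particular, $\TH(\U(V))\le T(V)$.
\end{Prop}

\begin{proof}
By induction on a formula $\chi(x_1,\ldots,x_n)$ we construct $\chi^*(d)$, which
holds of an $n$-description $d$ exactly when the $n$ distinguished isometries
satisfy $\chi$ in $\U([d])$. An equation holds if and only if it holds in every
piece of non-zero multiplicity. The connectives are immediate.

For $\chi=\exists x_{n+1}\,\psi$, say that there is an $(n+1)$-description $d'$
such that $\psi^*(d')$ holds and $[d']$, with its last isometry omitted, is
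isomorphic to $[d]$. This is expressible by Lemma \ref{Iso}. It is correct
because every expansion of $[d]$ by one more isometry has a description.

For a sentence, apply the result to a $0$-description listing the planes $B$
with their non-zero multiplicities $m(B)$.
\end{proof}

\section{Recovering sequences and cardinals}\label{recover}

We now prove the converse. In this section {\it definable} refers to $\fU(V)$
with the additional sort $\cL$.

\begin{Lem}\label{Ranks}
For idempotents $E,F\in\cL$, we have $\dim EV\le\dim FV$ if and only if
$E=AFB$ for some $A,B\in\cL$.
\end{Lem}

\begin{proof}
Sufficiency is clear. A linear map from a finite-dimensional subspace to $V$
extends to an operator $x\mapsto\sum f(x,y_i)z_i$, which is adjointable. This
gives necessity when $EV$ is finite-dimensional.

Consider a matrix with finite rows and columns and with $\nu\ge\aleph_0$
non-zero entries. It has a diagonal $\nu\times\nu$ submatrix with non-zero
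diagonal entries, as one sees by taking a maximal such submatrix. So its rank
is $\nu$. Multiplying it on both sides by matrices with at most one non-zero
entry in each row and column, we obtain the coordinate projection $P$ onto any
set of at most $\nu$ basis vectors. Apply this to $F$, and note that $E=PE$ for
a set of $\dim EV$ basis vectors.
\end{proof}

Thus the idempotents interpret $\Cn(\vk)$. The finite cardinals are definable,
since an idempotent has finite rank exactly when every idempotent strictly
below it has smaller rank. Their addition is given by orthogonal idempotents.
By the first paragraph of the proof, we may also quantify over
finite-dimensional subspaces and over linear maps on them.

The span of a definable set $X\subseteq V$ is therefore definable. It is the
union of those finite-dimensional subspaces $Y$ which have no proper subspace
containing $X\cap Y$.

\begin{Lem}\label{Iterate}
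The relation $y=A^nx$, where $x,y\in V$, $A\in\cL$ and $n$ is a finite
cardinal, is definable. The set $D^\omega$, with the evaluation map, is
interpretable.
\end{Lem}

\begin{proof}
Let $\dim W=n+1$, and let $J:W_0\to W_1$ be an isomorphism between hyperplanes
of $W$. Call $w\in W$ {\it initial} if $W$ is the only subspace $X\ni w$ of $W$
with $J(X\cap W_0)\subseteq X$. Call it {\it final} if it is initial for
$J\inv$.

Let $w$ be initial. As long as the vectors $w,Jw,\ldots$ stay in $W_0$ they are
independent, since otherwise their span would be a proper $J$-invariant
subspace. If $J^kw$ is the first one outside $W_0$, then the span $X$ of
$w,\ldots,J^kw$ satisfies $J(X\cap W_0)\subseteq X$. Hence $k=n$, and these
vectors form a basis of $W$.

By symmetry, a final vector $w'$ has $w',\ldots,J^{-(n-1)}w'$ in $W_1$, which is
the span of $Jw,\ldots,J^nw$. So the final vectors are the non-zero multiples
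of $J^nw$. Among them, $w'=J^nw$ is singled out by the existence of a linear map
$\psi$ on $W$ with $\psi J=\psi$ on $W_0$ and $\psi w=\psi w'=w$.

Now $y=A^nx$ if and only if, for some such data, there is a linear map
$\f:W\to V$ with $\f w=x$, $\f w'=y$, and $\f J=A\f$ on $W_0$.

A triple $(x,S,T)$ codes the sequence $(d_n)$ if $S^nx\ne0$ and
$TS^nx=d_nS^nx$ for all $n$. Every sequence is coded by a shift and a diagonal
operator on countably many basis vectors.
\end{proof}

We now have addition on $\omega$ and quantification over its subsets, and
hence second order arithmetic. In particular, we have a pairing function on
$D^\omega$ and all countable relations on $D\cup\omega$.

Assume \eqref{dag}. Fix as a parameter a sequence $(c_n)$ whose terms have
centralizer $Z(D)$; this is a definable condition. For $d\in D^\omega$ put
$\hat d=(c_0,d_0,c_1,d_1,\ldots)$. Given $t=(E,S,T)\in\cL^3$, let $W_t(d)$ be
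the span of all the vectors $S^nv$, where $n\in\omega$, $v\in EV$, and
\begin{equation}\label{label}
TS^kv=\hat d_k\,S^kv\qquad\text{for all }k\in\omega .
\end{equation}
Call $t$ a {\it labelling} if the spaces $W_t(d)$, $d\in D^\omega$, are pairwise
orthogonal summands. Put $L_t=\{d:W_t(d)\ne0\}$. All these notions are
definable, and so is the function $d\mapsto\dim W_t(d)$ of a labelling.

\begin{Lem}\label{Labels}
{\rm(a)} For every labelling $t$ we have $|L_t|\le\theta$.

{\rm(b)} Let $V$ be written as an orthogonal sum of planes. Let
$L\subseteq D^\omega$, and let $W_d$, $d\in L$, be the sums of pairwise
disjoint infinite sets of these planes. Then there is a labelling $t$ with
$L_t=L$ and $W_t(d)=W_d$ for $d\in L$.
\end{Lem}

\begin{proof}
(a) Pairwise orthogonal summands are independent, so $|L_t|\le\vk$. Also
$|L_t|\le|D|^{\aleph_0}$.

(b) Choose a basis in each plane, and index the basis vectors in $W_d$ as
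$e_{d,\xi,n}$, with $n\in\omega$. Let $E$ be the coordinate projection onto
those with $n=0$, and put
$$
Se_{d,\xi,n}=e_{d,\xi,n+1},\qquad Te_{d,\xi,n}=\hat d_n\,e_{d,\xi,n}.
$$
Let these operators vanish on the remaining planes. They belong to $\cL$. A
vector $v=\sum\l_{d',\xi}\,e_{d',\xi,0}$ satisfies \eqref{label} exactly when
$$
\l_{d',\xi}\,\hat d'_k=\hat d_k\,\l_{d',\xi}\qquad\text{for all }d',\xi,k .
$$
The even $k$ force the coefficients to be central. The odd $k$ then force
$d'=d$ whenever $\l_{d',\xi}\ne0$. Hence $W_t(d)=W_d$ for $d\in L$, and
$W_t(d)=0$ otherwise.
\end{proof}

\begin{Prop}\label{Logic}
Suppose that $\vk=\aleph_0$ or that $D$ satisfies \eqref{dag}. Then the three
sorts $\theta$, $\Cn(\vk)$ and $D$, with all relations of power $\le\theta$ on
them, are interpretable in $\fU(V)$ with parameters from a
$\varnothing$-definable set.
\end{Prop}

\begin{proof}
If $\vk=\aleph_0$, this follows from Lemma \ref{Iterate}, with $\omega$ as the
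first sort. Otherwise we use labellings. Since $\theta\cdot\vk=\vk$, Lemma
\ref{Labels} shows that the sets $L_t$ are exactly the subsets of $D^\omega$ of
power $\le\theta$. It also shows that every function from such a set to the
infinite cardinals $\le\vk$ has the form $d\mapsto\dim W_t(d)$. By pairing, we
obtain all relations of power $\le\theta$ on $D^\omega$.

As the first sort take a set $L_t$ into which every $L_{t'}$ can be injected;
it has power $\theta$. A relation of power $\le\theta$ on the three sorts is
enumerated by finitely many functions on a subset of $L_t$. Those with values
in $L_t$, $D$ or $\omega$ are binary relations on $D^\omega$. Those whose values
are infinite cardinals are given by labellings.
\end{proof}

It remains to recognize the presentations of $V$. The difficulty is that a
large homogeneous part of $V$ has no preferred basis.

\begin{Lem}\label{Types}
The following relations are definable, for a summand $W$:

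{\rm(a)} $W\cong\osum_{n\in\omega}B_n$, where $(B_n)$ is a sequence in $M_2(D)$;

{\rm(b)} $W\cong B^{(\mu)}$, where $B\in M_2(D)$ and $\mu$ is uncountable.
\end{Lem}

\begin{proof}
(a) Say that, for some $S\in\cL$ and $x\in V$, the vectors $S^nx$ span $W$ and
have the prescribed values of $f$ and $q$, and that the planes $B_n$ are
non-degenerate. If $W$ has such a basis, the shift on it, extended by zero on
$W^\perp$, is adjointable.

(b) Put $P=B^{(\omega)}$. We claim that $W\cong B^{(\mu)}$ if and only if
$\dim W=\mu$ and
\begin{itemize}
\item[(1)] every summand of $W$ of countable dimension lies in a summand of $W$
isometric to $P$;
\item[(2)] every summand of $W$ of dimension $<\mu$ is orthogonal to a summand
of $W$ isometric to $P$.
\end{itemize}
These conditions are definable by (a), and they are clearly necessary.

Assume them, and put $Q=B^{(\mu)}$. By Lemma \ref{Pieces}(c), $W$ is an
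orthogonal sum of $\mu$ planes. Using (2), choose by recursion $\mu$ disjoint
countable sets of these planes, each of whose sums has a summand isometric to
$P$. Thus $W\cong Q\perp W'$ for some $W'$. By (1), each of the planes is
isometric to a summand of $P$, so $W\perp W''\cong Q$ for some $W''$. Now apply
Eilenberg's swindle. Since $Q\cong Q\perp Q\cong Q^{(\omega)}$, we get
$$
W\cong Q\perp W'\cong Q\perp W\cong(W\perp W'')^{(\omega)}\perp W
\cong(W\perp W'')^{(\omega)}\cong Q. \qedhere
$$
\end{proof}

\begin{Prop}\label{Present}
Under the hypothesis of Proposition \ref{Logic}, the set of presentations of
$V$ is definable.
\end{Prop}

\begin{proof}
A presentation has support of power $\le\theta$, so it is among the relations
already interpreted. By Lemma \ref{Iso}, it suffices to define a non-empty set
of $0$-descriptions $d$ with $[d]\cong V$. If $\vk=\aleph_0$, apply Lemma
\ref{Types}(a) to $W=V$.

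Otherwise take those $d=(P_i,\mu_i)_{i\in I}$ for which there is a labelling $t$
such that $L_t=I$, the spaces $W_t(i)$ span $V$, and for each $i$ one of the
following holds:
\begin{itemize}
\item $\mu_i=1$, the piece $P_i$ is given as a sum $\osum_{n\in\omega}B_n$, and
$W_t(i)\cong P_i$;
\item $\mu_i$ is uncountable, $P_i$ is a plane, and $W_t(i)\cong P_i^{(\mu_i)}$.
\end{itemize}
This is definable by Lemma \ref{Types}, and it implies $[d]\cong V$.

To see that such a $d$ exists, decompose $V$ according to a presentation $m$.
For each $B$ with $m(B)$ uncountable, set aside $\aleph_0$ copies of $B$, and
keep the others together. The planes set aside, with all the planes of
countable multiplicity, form an infinite set of power $\le\theta$. Partition it
into countably infinite sets, and apply Lemma \ref{Labels}(b).
\end{proof}

\section{The theorem on mutual interpretability}\label{mutual}

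\begin{Th}\label{Main}
Let $V$ be a decomposable classical space of infinite dimension $\vk$ over a
division ring $D$. If $\vk$ is uncountable, assume that $D$ satisfies
\eqref{dag}. Then the theories
$$
\TH(\U(V)),\qquad \TH(\PU(V)),\qquad T(V)
$$
are pairwise mutually syntactically interpretable, uniformly in $V$.
Consequently, for any two such spaces,
$$
\U(V_1)\equiv\U(V_2)\iff\PU(V_1)\equiv\PU(V_2)\iff T(V_1)=T(V_2).
$$
\end{Th}

\begin{proof}
Since $Z$ is the centre of $\U(V)$, Proposition \ref{Upper} gives
$$
\TH(\PU(V))\le\TH(\U(V))\le T(V).
$$
Conversely, Theorem \ref{Space} interprets the structures $\fU(V')$, for all
rescalings $V'$, in $\PU(V)$. In $\fU(V')$, Propositions \ref{Operators},
\ref{Logic} and \ref{Present} interpret the structures $\cC(V',m)$, for all
presentations $m$, together with their relations of power $\le\theta$. The
cases $\vk=\aleph_0$ and $\vk>\aleph_0$ are distinguished by a sentence, by
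Lemma \ref{Ranks}. At each stage the parameters run over a definable set.
Quantifying over them universally, we obtain $T(V)\le\TH(\PU(V))$.
\end{proof}

\section{Hilbert spaces and symmetric groups}\label{hilbert}

For an infinite cardinal $\vk$ put $\theta=\min(\vk,2^{\aleph_0})$ and
$$
T_0(\vk)=\TH(\str{\theta;\ \Cn(\vk),<},\ \LII(\theta^+)).
$$
Fix one of $\mathbb R$, $\mathbb C$, $\mathbb H$. Let $\cH_\vk$ be the Hilbert
space over it with an orthonormal basis of power $\vk$, and let $B(\cH_\vk)$ be
the ring with involution of its bounded operators. The part of the next theorem
concerning $\Sym(\vk)$ is essentially Shelah's \cite{Sh}. We include its proof
in the form that we need.

\begin{Th}\label{Hilbert}
The theory $T_0(\vk)$ and the first order theories of
$$
\U(\cH_\vk),\qquad \PU(\cH_\vk),\qquad B(\cH_\vk),\qquad \Sym(\vk)
$$
are pairwise mutually syntactically interpretable, uniformly in $\vk$.
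\end{Th}

\begin{proof}
{\it I. Hilbert spaces.} Here dimension means Hilbert dimension. Lemma
\ref{Pieces}(a),(b) holds for Hilbert sums of separable spaces, because vectors
have countable support. Take as an $n$-piece a separable Hilbert space with an
orthonormal basis and $n$ unitary matrices. Pieces and their isomorphisms are
coded by subsets of $\omega$, and there are $2^{\aleph_0}$ of them. The proofs
of Lemma \ref{Iso} and Proposition \ref{Upper} now apply word for word, and
give $\TH(\U(\cH_\vk))\le T_0(\vk)$.

Conversely, $\cH_\vk$ is a classical space, so Theorem \ref{Space} applies.
Rescaling changes neither orthogonality nor adjoints. The adjointable operators
are the bounded ones, by the closed graph theorem. Every closed subspace is
$R(1-2P)$, where $P$ is the orthogonal projection onto it. Split $\cH_\vk$ into
three closed subspaces of dimension $\vk$. Bounded maps between them have closed
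graphs, so the last paragraph of the proof of Proposition \ref{Operators}
interprets $B(\cH_\vk)$ with its action.

Lemma \ref{Ranks} holds because Hilbert spaces of equal dimension are
isomorphic. The definition of $y=A^nx$ in Lemma \ref{Iterate} is unchanged. Use
only sequences $d\in\{0,1\}^\omega$, put $\hat d=d$, and let $W_t(d)$ be the
closed span, that is, the double orthogonal complement, of the same vectors as
before. The operators $E,S,T$ of Lemma \ref{Labels}(b), formed with an
orthonormal basis, are bounded. Since $0$ and $1$ are central, that proof gives
$W_t(d)=W_d$. There are at most $\vk$ pairwise orthogonal non-zero closed
subspaces, so Lemma \ref{Labels}(a) also holds. The proof of Proposition
\ref{Logic} now yields $T_0(\vk)\le\TH(\PU(\cH_\vk))$.

Finally, $\U(\cH_\vk)$ is definable in $B(\cH_\vk)$, and it interprets both
$B(\cH_\vk)$ and $\PU(\cH_\vk)$.

{\it II. Symmetric groups.} Taking countable sets with $n$ permutations as
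pieces, we obtain $\TH(\Sym(\vk))\le T_0(\vk)$ as in Section \ref{descr}.
Conversely, it is well known that $\Sym(\vk)$ interprets, by means of
transpositions, the set $\vk$ with the action and all its subsets. Every
injection between subsets is a union of two restrictions of permutations. So
we have $\Cn(\vk)$, addition of finite cardinals, and the relation $y=S^nx$ for
points $x$ with infinite orbit under a permutation $S$.

Given subsets $E$ and $T$, label each such point $x\in E$ by the set
$\{n:S^nx\in T\}$, and count the points with each label. Using disjoint orbits,
we obtain every function from at most $\theta$ subsets of $\omega$ to the
non-zero cardinals $\le\vk$, and no others. Now argue as in Proposition
\ref{Logic}.
\end{proof}

\section{Examples}\label{examples}

Let $K$ be a field. We write $H(\vk,K)$ for a group of one of the following
types: the symplectic group of a sum of $\vk$ hyperbolic planes; the orthogonal
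group of $\sum_{i<\vk}x_iy_i$; the orthogonal group of $\sum_{i<\vk}x_i^2$, in
characteristic other than $2$; the unitary group of $\sum_{i<\vk}x_i\bar y_i$.
In the last case $K$ carries a non-trivial involution, which is part of its
structure.

\begin{Cor}\label{Standard}
For each of these types, uniformly in $\vk$ and $K$, the theory of $H(\vk,K)$
is mutually syntactically interpretable with
$$
\TH(\str{\theta;\ \Cn(\vk),<;\ K},\ \LII(\theta^+)),\qquad
\theta=\min(\vk,|K|^{\aleph_0}).
$$
In particular, \eqref{Sp} is the criterion of elementary equivalence for each
type.
\end{Cor}

\begin{proof}
The space is $B^{(\vk)}$ for every $B$ in a non-empty $\varnothing$-definable
set of matrices, and $\e$ and $\Lambda$ are definable. So Proposition
\ref{Upper} gives one direction. A rescaling does not change the involution of
a field, so Theorem \ref{Main} gives the other.
\end{proof}

\begin{Cor}
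Let $K$ be a finite field, a number field, $\mathbb R$ or $\mathbb C$; in the
unitary case the involution of $\mathbb C$ is complex conjugation. For all
infinite $\vk$ and $\l$,
\begin{align*}
H(\vk,K)\equiv H(\l,K)&\iff\U(\cH_\vk)\equiv\U(\cH_\l)\\
&\iff\Sym(\vk)\equiv\Sym(\l).
\end{align*}
\end{Cor}

\begin{proof}
Here $|K|^{\aleph_0}=2^{\aleph_0}$, and $K$ is interpretable in second order
arithmetic. A family of at most $\theta$ elements of $K$ is then coded by a
subset of $\theta\times\omega$. So the theory in Corollary \ref{Standard} is
mutually interpretable with $T_0(\vk)$. Apply Theorem \ref{Hilbert}.
\end{proof}

We end by comparing these groups with the general linear groups.

\begin{Cor}\label{Threshold}
Let $K$ be a field and $\delta=|K|^{\aleph_0}$.

{\rm(a)} If $\vk\le\delta$ and $H$ is of symplectic or orthogonal type, then
$$
H(\vk,K)\equiv H(\l,L)\iff\GL(\vk,K)\equiv\GL(\l,L)
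$$
for every infinite $\l$ and every field $L$ over which this type is defined.

{\rm(b)} If $\nu\ge\delta$ is a cardinal and $\vk\ge\aleph_{\nu+1}$, then
$H(\vk,K)\equiv H(\aleph_\beta,K)$ for some ordinal $\beta$ with
$\nu<\beta<(2^\nu)^+$.

{\rm(c)} There are arbitrarily large cardinals $\vk,\l$ which are not second
order equivalent, although $H(\vk,K)\equiv H(\l,K)$. Thus the full second order
theory of $\vk$ is not uniformly interpretable in $\TH(H(\vk,K))$, even for all
sufficiently large $\vk$.
\end{Cor}

\begin{proof}
(a) The inequality $\vk\le|K|^{\aleph_0}$ is expressible in the theory in
\eqref{GL}: there are $\vk$ distinct sequences of scalars. It is also
expressible in the theory in \eqref{Sp}: every element of $\Cn(\vk)$ is the
power of a subset of $\theta$. When it holds, we have $\theta=\vk$, and
$\Cn(\vk)$ is interpretable in second order logic on $\vk$. So the two criteria
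are equivalent.

(b) Here $\theta=\delta$. Regard the structure of Corollary \ref{Standard},
with its relations of power $\le\delta$, as a many-sorted first order
structure. Since $(2^\nu)^\delta=2^\nu$, it has an elementary substructure of
power $2^\nu$ which contains $\theta$, $K$ and $\Cn(\aleph_{\nu+1})$, and which
contains every relation of power $\le\delta$ on its elements. Each relation in
the substructure is enumerated by $\theta$, so its members lie in the
substructure too.

The ordered sort of the substructure is well-ordered and has a last element.
It is therefore isomorphic to $\Cn(\aleph_\beta)$ with $\nu<\beta<(2^\nu)^+$. As
$\aleph_\beta>\delta$, the substructure is isomorphic to the structure attached
to $H(\aleph_\beta,K)$. Apply Corollary \ref{Standard}.

(c) In (b), take $\vk>\nu$ with $\beth_\vk=\vk$, and put $\l=\aleph_\beta$. If
$\beth_\l=\l$, then $\beta=\l$ is a strong limit cardinal greater than $\nu$,
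contrary to $\beta<(2^\nu)^+$. But being a fixed point of $\beth$ is expressed
by a second order sentence.
\end{proof}

By \eqref{GL}, the groups $\GL(\vk,K)$ and $\GL(\l,K)$ are not elementarily
equivalent for the cardinals in (c).

\end{document}
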